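\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\Thm}[2]{\medskip\noindent{\bf Theorem #1.} {\it #2}\medskip}

\begin{document}
\title[Boundary singularities with gradient absorption]{Boundary singularities of elliptic equations with gradient-dependent absorption: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Marcus and Nguyen on $-\Delta u+u^p|\nabla u|^q=0$ and $-\Delta u+u^p+|\nabla u|^q=0$ in a bounded $C^2$ domain: solvability for all positive finite boundary measures in the subcritical range, classification of isolated boundary singularities in that range, and removability outside it. The main tools are an interior gradient estimate, scaling and the maximum principle. The restriction $p\ge1$ in the classification is removed. The only assertions not recovered are the uniqueness statements for the first equation when $0<q<1$, and we show that these are false.
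\end{abstract}

\maketitle

\noindent{\bf Keywords:} measure data; isolated boundary singularities; removability; blow-up; non-uniqueness.

\section{Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded $C^2$ domain, with $0\in\pa\Om$ and inner normal $e_N$ at $0$. We consider nonnegative solutions of
\begin{equation}\label{eq}
-\Delta u+H[u]=0,\qquad H[u]:=H(u,|\nabla u|),
\end{equation}
where $H$ is one of
\begin{align}
H(s,t)&=s^pt^q, && p>0,\quad 0\le q\le2,\quad p+q>1,\label{multi}\\
H(s,t)&=s^p+t^q, && p\ge1,\quad 1\le q\le2.\label{add}
\end{align}

For the absorption $u^p$, boundary measures and isolated boundary singularities were treated by Gmira and V\'eron \cite{GV}; see also \cite{MV}. The critical exponent is $p_c=\frac{N+1}{N-1}$. For $|\nabla u|^q$, Nguyen and V\'eron \cite{NV} found the critical exponent $\frac{N+1}N$. The cases \eqref{multi} and \eqref{add} are due to Marcus and Nguyen \cite{MN1}, with an expanded version in \cite{MN2}. Gkikas and Nguyen \cite{GN1,GN2} added a Hardy potential and studied uniqueness for general measures. Interior singularities for \eqref{multi} were classified by Ching and C\^irstea \cite{CC}. Our purpose is to prove Theorems A--F of \cite{MN1} directly. We keep their lettering.

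Put $\rho=\operatorname{dist}(\cdot,\pa\Om)$ and $L^1_\rho=L^1(\Om,\rho\,dx)$. Let $P$ be the Poisson kernel with pole at $0$.

\begin{definition}
Let $\mu\ge0$ be a finite measure on $\pa\Om$. A \emph{solution with data $\mu$} is a function $0\le u\in L^1(\Om)\cap W^{1,1}_{loc}(\Om)$ such that $H[u]\in L^1_\rho$ and
\begin{equation}\label{weak}
\int_\Om(-u\Delta\zeta+H[u]\zeta)\,dx=-\int_{\pa\Om}\frac{\pa\zeta}{\pa{\bf n}}\,d\mu
\end{equation}
for all $\zeta\in C^2(\ol\Om)$ vanishing on $\pa\Om$. Here ${\bf n}$ is the outer normal.

We denote by $\cS$ the set of nonnegative solutions $u\in C^2(\Om)\cap C(\ol\Om\sm\{0\})$ that vanish on $\pa\Om\sm\{0\}$.

We denote by $\cU_0$ the set of positive solutions $u\in C^2(\Om)$ with boundary trace $(\{0\},0)$. This means that $\rho H[u]$ is integrable near every boundary point other than $0$, is not integrable near $0$, and $\int_{\{\rho=\delta\}\sm B_r}u\,dS\to0$ as $\delta\to0$ for every $r>0$.
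\end{definition}

With $m_{p,q}=\max\{p,\frac q{2-q}\}$, set
$$\beta=\frac{2-q}{p+q-1}\ \text{ for \eqref{multi}},\qquad \beta=\frac2{m_{p,q}-1}\ \text{ for \eqref{add}}.$$
We call $H$ \emph{subcritical} if $\beta>N-1$. This reads $N(p+q-1)<p+1$ for \eqref{multi} and $m_{p,q}<p_c$ for \eqref{add}.

\Thm{A}{Let $H$ be subcritical. Every finite measure $\mu\ge0$ is the data of a solution, and this solution is positive if $\mu\ne0$. If $\mu_n\to\mu$ weakly and $u_n$ are any solutions with data $\mu_n$, then along a subsequence $u_n\to u$ in $L^1(\Om)$ and $H[u_n]\to H[u]$ in $L^1_\rho$, where $u$ is a solution with data $\mu$.}

The uniqueness statements below need the condition
\begin{equation}\tag{U}\label{U}
q=0\quad\text{or}\quad q\ge1,
\end{equation}
which always holds for \eqref{add}.

\Thm{B}{Let $H$ be subcritical and $0<k<\infty$. Every solution $u$ with data $k\delta_0$ satisfies $u/P\to k$ as $x\to0$, and $cP<u<kP$ in $\Om$ for some $c>0$. There is a least such solution $u_k$, and it increases with $k$. Under \eqref{U} it is the only one.}

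The exponent $\beta$ is infinite only for \eqref{add} with $p=q=1$. Then $u_k=ku_1$ has no finite limit, so the next three theorems assume $\beta<\infty$, as \cite{MN1} does implicitly.

\Thm{C}{If $N-1<\beta<\infty$, then $u_\infty=\lim_{k\to\infty}u_k$ is the least element of $\cU_0$.}

Let $H_0$ be the dominant part of $H$. Thus $H_0=H$, except for \eqref{add} with $p>\frac q{2-q}$, where $H_0=s^p$, and with $p<\frac q{2-q}$, where $H_0=t^q$. In spherical coordinates, $r^{-\beta}\omega(\sigma)$ solves $\Delta U=H_0[U]$ in $\R^N_+$ and vanishes on $\pa\R^N_+\sm\{0\}$ exactly when
\begin{equation}\label{sph}
\begin{cases}-\Delta'\omega+H_0\big(\omega,\sqrt{\beta^2\omega^2+|\nabla'\omega|^2}\big)=\beta(\beta+2-N)\omega&\text{in }S^{N-1}_+,\\ \omega=0&\text{on }\pa S^{N-1}_+.\end{cases}
\end{equation}

\Thm{D}{If $N-1<\beta<\infty$, then \eqref{sph} has exactly one positive solution $\omega$, and every $u\in\cU_0$ satisfies
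\begin{equation}\label{asy}
\lim_{r\to0}r^\beta u(r\sigma)=\omega(\sigma)\quad\text{locally uniformly on }S^{N-1}_+.
\end{equation}
Under \eqref{U}, $\cU_0=\{u_\infty\}$.}

\Thm{E}{Let $N-1<\beta<\infty$ and $u\in\cS$. Then either $u\equiv0$; or $u$ has data $k\delta_0$ and $u/P\to k$ at $0$, for some $k>0$; or $u\in\cU_0$ and \eqref{asy} holds. Under \eqref{U}, the nonzero elements of $\cS$ are the functions $u_k$, $0<k\le\infty$.}

\Thm{F}{If $\beta\le N-1$, then $\cS=\{0\}$, and there is no solution with data $k\delta_0$, $k>0$.}

\noindent{\bf Remark.} These statements differ from those of \cite{MN1} in two ways. First, for \eqref{multi} we do not assume $p\ge1$ in Theorems D and E. Second, \cite{MN1} and \cite{MN2} assert uniqueness without \eqref{U}. The comparison principle quoted there requires $H$ to be $C^1$ in the gradient, so it does not apply when $0<q<1$. In that range the assertions themselves fail.

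\Thm{G}{Let $H$ be subcritical and given by \eqref{multi} with $0<q<1$. There is a smooth bounded domain in which there are at least two solutions with data $k\delta_0$ for arbitrarily large values of $k$, and in which $\cU_0$ has at least two elements.}

The proofs in \cite{MN1,MN2} use weak $L^p$ estimates, boundary trace theory, maximal solutions, an asymptotic analysis in cylindrical variables, and the earlier theorems for $u^p$ and $|\nabla u|^q$. None of these is needed here. Theorem A follows from a pointwise bound for $H[u]$ (Lemma \ref{key}). Theorems B--F follow by blowing up at $0$ and examining the largest value of a quotient of two solutions. For strong singularities we maximize the quotient over a whole scale-invariant family, which forces the gradient to be nonzero at the contact point (Lemma \ref{liou}). The two nonlinearities are treated together.

Several ingredients are borrowed. The combination of a monotone quotient, scaling and the strong maximum principle goes back to \cite{FV,KV}, and is used at the boundary in \cite{ASS}. The barrier in Lemma \ref{KO}, the comparison of a solution with multiples of another, and the change of unknown for $q=2$ appear in \cite{NV,MN1}. Truncation combined with Schauder's theorem is used in \cite{GN1}. Pointwise gradient bounds by Poisson integrals are used for source terms in \cite{BHNV}. The counterexample imitates an absorption term by many small holes, an idea from \cite{CM}.

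Section 2 collects local estimates. Section 3 proves Theorem A, Section 4 proves Theorems B--E, and Section 5 proves Theorem F. Section 6 contains the counterexample and is not used elsewhere.

\section{Preliminaries}

Both nonlinearities are finite sums
\begin{equation}\label{form}
H(s,t)=\sum_ic_is^{p_i}t^{q_i},\qquad c_i>0,\quad p_i\ge0,\quad 0\le q_i\le2,\quad p_i+q_i\ge1,
\end{equation}
and $\beta=\min_i\frac{2-q_i}{p_i+q_i-1}$. Sections 2--4 apply to any such sum, with \eqref{U} imposed on each $q_i$. In these sections we assume $\beta>0$, so that $\bar q:=\max_i\max\{1,q_i\}<2$. Note that $H$ is nondecreasing in both variables, and that $\lambda v$ is a supersolution if $v\ge0$ is one and $\lambda\ge1$.

If $u$ solves \eqref{eq}, then $M^{-1}u(x_0+d\,\cdot)$ solves the same equation with coefficients
\begin{equation}\label{scale}
c_i\,M^{p_i+q_i-1}d^{\,2-q_i}.
\end{equation}
For $M=d^{1-N}$ these are $c_id^{\theta_i}$, and for $M=d^{-\beta}$ (if $\beta<\infty$) they are $c_id^{e_i}$, where
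$$\theta_i=2-q_i-(N-1)(p_i+q_i-1),\qquad e_i=2-q_i-\beta(p_i+q_i-1)\ge0.$$
Subcriticality means $\theta:=\min\theta_i>0$. The function $H_0$ is the sum of the terms with $e_i=0$, and all these terms have degree $p_i+q_i>1$.

Let $\GG$ and $\PP$ be the Green and Poisson operators. Besides the linear estimates and maximum principles of \cite{GT}, we use three classical facts (see \cite{AG} and \cite[Chapter 1]{MV}).
\begin{itemize}
\item The Poisson kernel is comparable to $\rho(x)|x-y|^{-N}$.
\item If $H[u]\in L^1_\rho$, then \eqref{weak} is equivalent to $u=\PP[\mu]-\GG[H[u]]$.
\item If $v\ge0$ and $-\Delta v=f\ge0$, then $f\in L^1_\rho$ and $v=\GG[f]+\PP[\nu]$ for a finite measure $\nu\ge0$. If $v\le kP$, then $\nu$ is a multiple of $\delta_0$.
\end{itemize}

\begin{lemma}\label{loc}
{\rm(i)} If $v\in C^2(B_1)$, $|v|\le A$ and $|\Delta v|\le A(1+|\nabla v|^{\bar q})$, then $|\nabla v(0)|\le C(N,A,\bar q)$.

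{\rm(ii)} Let $D=\Om/\ell$ with $0<\ell\le1$, or $D=\R^N_+$, and let $E\subset\R^N$ be open. Let $v\in C^2(D\cap E)\cap C(\ol D\cap E)$ vanish on $\pa D\cap E$, with $0\le v\le A$ and $0\le\Delta v\le A(1+|\nabla v|^{\bar q})$. Then, for compact $K\subset E$, the norm $\|v\|_{C^{1,1/2}(\ol D\cap K)}$ is bounded independently of $v$ and $\ell$.

{\rm(iii)} Locally bounded nonnegative distributional solutions of \eqref{eq} are of class $C^2$.
\end{lemma}

\begin{proof}
(i) After shrinking the ball we may assume $v\in C^2(\ol B_1)$. Let $x_0$ maximize $(1-|x|)|\nabla v(x)|$, and put $d=1-|x_0|$, $a=|\nabla v(x_0)|$. Then $|\nabla v|\le2a$ in $B_{d/2}(x_0)$. The gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} gives
$$a\le C\big(t^{-1}+t(1+a^{\bar q})\big)\quad\text{for }0<t\le d/2.$$
Either $ad<4C$, or we may take $t=2C/a$ and obtain $a^2\le4C^2(1+a^{\bar q})$. In both cases $ad$ is bounded, and $|\nabla v(0)|\le ad$.

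(ii) Since $v$ is subharmonic, an exterior ball barrier gives $v\le C\operatorname{dist}(\cdot,\pa D)$ near $K$. Apply (i) to $d^{-1}v(x+d\,\cdot)$, where $d$ is a small fixed multiple of $\min\{1,\operatorname{dist}(x,\pa D)\}$. This bounds $\nabla v$, hence $\Delta v$, near $K$. The linear $C^{1,\alpha}$ estimate \cite[Corollary 8.36]{GT} completes the proof.

(iii) A bounded subharmonic function has gradient in $L^2_{loc}$. If $\nabla u\in L^s_{loc}$ with $s\ge2$, then $u\in W^{2,s/\bar q}_{loc}\cap L^\infty_{loc}$, so $\nabla u\in L^{2s/\bar q}_{loc}$ by the Gagliardo--Nirenberg inequality. Iteration gives $u\in C^{1,\alpha}_{loc}$, and Schauder theory applies.
\end{proof}

\begin{lemma}\label{mp}
{\rm(i)} A nonnegative $C^2$ solution in a domain is either zero or positive. In the second case its inner normal derivative is positive at each $C^2$ boundary point where it is $C^1$ and vanishes. Some $c_i$ may be zero here.

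{\rm(ii)} Let $w,v\ge0$ be $C^2$ in a bounded open set $D$, with $\Delta w\ge H[w]$, $\Delta v\le H[v]$ and $\limsup(w-v)\le0$ at $\pa D$. If one of the two differential inequalities is everywhere strict, or if \eqref{U} holds, then $w\le v$.
\end{lemma}

\begin{proof}
(i) Since $H(s,t)\le C(s+t)$ on bounded sets, the strong maximum principle and Hopf's lemma apply.

(ii) At a positive maximum of $w-v$ we have $\nabla w=\nabla v$, so $\Delta w\le\Delta v\le H[v]\le H[w]\le\Delta w$. This is impossible if one inequality is strict. Under \eqref{U}, $H(s,|\xi|)$ is locally Lipschitz in $\xi$, so $\Delta(w-v)\ge-C|\nabla(w-v)|$ near each maximum point. Then $w-v$ is a positive constant on a component of $D$, contrary to the boundary condition.
\end{proof}

\noindent{\bf Blow-up limits.} Let $\ell_j\to0$, so that $\Om/\ell_j\to\R^N_+$. Suppose that functions $v_j$ on $\Om/\ell_j$ satisfy the hypotheses of Lemma \ref{loc}(ii), locally uniformly in an open set $E\not\ni0$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1_{loc}$ up to the boundary to a function $V$ on $\ol{\R^N_+}\cap E$. In particular
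\begin{equation}\label{quot}
\frac{v_j(x_j)}{\operatorname{dist}(x_j,\pa\Om/\ell_j)}\to\frac{V(x)}{x_N}\quad\text{whenever }x_j\to x\in E,
\end{equation}
where the right side means $\pa_NV(x)$ if $x_N=0$. Quotients at boundary points are always understood in this way. For example, $P_j=\ell_j^{N-1}P(\ell_j\,\cdot)$ converges along a subsequence to a harmonic function $P_*$ comparable to $x_N|x|^{-N}$.

\section{The Dirichlet problem with measure data}

In this section $H$ is subcritical.

\begin{lemma}\label{key}
Let $h=\PP[\mu]$, where $\mu\ge0$ and $\mu(\pa\Om)\le A$. If $u\in C^2(\Om)$, $0\le u\le h$ and $0\le\Delta u\le H[u]$, then
$$|\nabla u|\le C\frac h\rho,\qquad \rho H[u]\le C\rho^{\theta-1}h\le C\int_{\pa\Om}|x-y|^{\theta-N}d\mu(y),$$
with $C=C(\Om,H,A)$.
\end{lemma}

\begin{proof}
We may assume $\mu\neq0$. Fix $x$, and put $d=\rho(x)/2$ and $M=\sup_{B_d(x)}h$. By Harnack's inequality, $M\le Ch(x)\le Cd^{1-N}$. So the coefficients \eqref{scale} are at most $Cd^\theta$, and Lemma \ref{loc}(i) bounds the gradient of $M^{-1}u(x+d\,\cdot)$ at $0$. Hence $|\nabla u(x)|\le CM/d$ and $d^2M^{-1}H[u](x)\le Cd^\theta$. The last inequality follows from the Poisson kernel estimate and $\rho(x)\le|x-y|$.
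\end{proof}

\begin{proof}[Proof of Theorem A]
Let $h=\PP[\mu]$. Choose $\chi_n\in C_c^\infty(\Om)$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $\{\rho\ge1/n\}$, and put
$$H_n(x,s,t)=\chi_n(x)\min\{H(s_+,t),\,ns_+,\,n\}.$$
The map $v\mapsto\GG[H_n(\cdot,h-v,|\nabla(h-v)|)]$ is continuous on $C^1(\ol\Om)$ and has relatively compact range. By Schauder's theorem it has a fixed point $v_n\ge0$. The function $u_n=h-v_n\in C^2(\Om)$ is harmonic where it is negative, and $\liminf u_n\ge0$ at $\pa\Om$. Thus $0\le u_n\le h$.

By Lemma \ref{key}, $0\le\Delta u_n\le C\rho^{\theta-2}h$, and this bound belongs to $L^1_\rho$. A subsequence therefore converges in $C^1_{loc}(\Om)$ to some $u\ge0$. Moreover $\Delta u_n\to H[u]$ pointwise. This is clear where $u>0$. Where $u=0$ we have $\nabla u=0$, so $\Delta u_n\le H[u_n]\to0$. Dominated convergence gives \eqref{weak}. If $\mu\neq0$, then $u\not\equiv0$, and $u>0$ by Lemmas \ref{loc}(iii) and \ref{mp}(i).

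Now let $u_n$ have data $\mu_n\to\mu$. Then $u_n\le\PP[\mu_n]$, so $u_n\in C^2(\Om)$ and Lemma \ref{key} applies uniformly in $n$. A subsequence converges in $C^1_{loc}(\Om)$. The functions $u_n$ and $\rho H[u_n]$ are bounded by the convolutions of $\mu_n$ with the locally integrable kernels $C|x|^{1-N}$ and $C|x|^{\theta-N}$. They are therefore uniformly integrable, and Vitali's theorem completes the proof.
\end{proof}

\section{Isolated boundary singularities}

By Lemma \ref{loc}(ii), $\cS\subset C^1(\ol\Om\sm\{0\})$. For $u\in\cS$ and small $r>0$, put
$$\kappa(r)=\sup_{\Om\cap\pa B_r}\frac uP,\qquad \kappa_u=\sup_\Om\frac uP\in[0,\infty].$$
Since $u$ is subharmonic, $u\le\kappa(r)P$ in $\Om\sm B_r$. Hence $\kappa(r)\uparrow\kappa_u$ as $r\downarrow0$.

\begin{lemma}\label{KO}
If $0<\beta<\infty$, there are constants $\Lambda,C$ such that every $u\in\cS$ satisfies $u\le\Lambda|x|^{-\beta}$ and $\kappa(r)\le Cr^{N-1-\beta}$.
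\end{lemma}

\begin{proof}
Let $W=\Lambda(|x|-\ep)^{-\beta}$ for $|x|>\ep$. For large $\Lambda$, independent of $\ep$,
$$\Delta W<\Lambda\beta(\beta+1)(|x|-\ep)^{-\beta-2}\le H_0[W]\le H[W].$$
Lemma \ref{mp}(ii) gives $u\le W$ in $\Om\sm\ol B_\ep$, and we let $\ep\to0$. Lemma \ref{loc}(ii), applied to $r^\beta u(r\,\cdot)$, then gives $u\le C\rho\,r^{-\beta-1}$ on $\pa B_r$.
\end{proof}

\subsection{Weak singularities}

\begin{proposition}\label{wk}
Let $\beta\ge N-1$, $u\in\cS$ and $0<\kappa_u<\infty$. Then $\beta>N-1$, $u/P\to\kappa_u$ as $x\to0$, and $u$ has data $\kappa_u\delta_0$.
\end{proposition}

\begin{proof}
Let $\ell_j\to0$. The functions $\ell_j^{N-1}u(\ell_j\,\cdot)\le\kappa_uP_j$ solve equations with bounded coefficients $c_i\ell_j^{\theta_i}$. A subsequence converges to a subharmonic function $U\le\kappa_uP_*$. By \eqref{quot}, the maximum of $U/P_*$ on the closed unit hemisphere is $\lim\kappa(\ell_j)=\kappa_u$. The strong maximum principle and Hopf's lemma give $U=\kappa_uP_*$. Since $\ell_j$ was arbitrary, $u/P\to\kappa_u$.

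If $\beta=N-1$, then $\theta_i=e_i$, so $H_0[U]=\Delta U=0$. This is impossible, because $U$ is positive and nonconstant.

Finally, $\kappa_uP-u=\GG[H[u]]+k'P$ for some $k'\ge0$. Then $u\le(\kappa_u-k')P$, so $k'=0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A solution $u$ with data $k\delta_0$ is positive and equals $kP-\GG[H[u]]$. So $u\in\cS$ and $0<\kappa_u\le k$. By Proposition \ref{wk}, $\kappa_u=k$ and $u/P\to k$. By Lemma \ref{mp}(i), $u/P$ extends to a positive continuous function on $\ol\Om$, which gives the lower bound. The upper bound is strict because $H[u]\not\equiv0$.

For $0<\tau\le1$, Theorem A gives a solution $z_\tau\le kP$ with data $k\delta_0$ for the nonlinearity $H+\tau s$. It is a strict subsolution of \eqref{eq}. Let $v\ge0$ be any $C^2$ supersolution with $\liminf_{x\to0}v/P\ge k$. Lemma \ref{mp}(ii) gives $z_\tau\le\lambda v$ for all $\lambda>1$, hence $z_\tau\le v$. Lemma \ref{key} holds uniformly in $\tau$. So, as $\tau\to0$, a subsequence of $z_\tau$ converges to a solution $u_k$ of \eqref{eq} with data $k\delta_0$, and
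\begin{equation}\label{least}
u_k\le v\quad\text{for every such }v.
\end{equation}
Thus $u_k$ is the least solution, and it increases with $k$. Under \eqref{U}, Lemma \ref{mp}(ii) also gives $u\le\lambda u_k$ for all $\lambda>1$, so $u=u_k$.
\end{proof}

\subsection{Strong singularities}

In this subsection $N-1<\beta<\infty$, and $T_\ell u=\ell^\beta u(\ell\,\cdot)$.

\begin{lemma}\label{low}
If $u\in\cS$ and $\kappa_u=\infty$, then $u(te_N)\ge ct^{-\beta}$ for some $c>0$ and all small $t>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $u/P$ is uniformly large on a sequence of spheres.} There are $r_j\to0$ with $\kappa(r_j/2)\le2^\beta\kappa(r_j)$, since otherwise $\kappa$ would grow faster than Lemma \ref{KO} allows. Put $M_j=\kappa(r_j)r_j^{1-N}\le Cr_j^{-\beta}$. The functions $M_j^{-1}u(r_j\,\cdot)$ are at most $2^\beta P_j$ for $|x|>1/2$, and their coefficients \eqref{scale} are bounded. A subsequence converges in $\ol{\R^N_+}\sm\ol B_{1/2}$ to a solution $V\ge0$ of an equation of the same type, with $\max_{|x|=1}V/P_*=1$. By Lemma \ref{mp}(i), $\min_{|x|=1}V/P_*>0$. Hence, along this subsequence,
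\begin{equation}\label{sphere}
\inf_{\Om\cap\pa B_{r_j}}u/P\ge c\,\kappa(r_j)\to\infty.
\end{equation}

\emph{Step 2: a subsolution.} The function $Q=(x_N-a|x|^2)|x|^{-N}$ is harmonic. For large $a$ the ball $\{Q>0\}$ lies in $\Om$, and there $Q\le CP$. Since $-x\cdot\nabla Q=(N-1)Q+a|x|^{2-N}$ and $Q\le|x|^{1-N}$, we have $|\nabla Q|\ge Q^{N/(N-1)}$ in this ball. Put
$$\delta=\min\Big\{\frac12,\frac\theta{N-1}\Big\},\qquad L=\ell^{1-N},\qquad k=\ep\ell^{N-1-\beta},$$
and let $w=k(Q-L^\delta Q^{1-\delta})$ on $\{Q>L\}$. Then $0<w\le kQ$, $|\nabla w|\le k|\nabla Q|$ and
$$\Delta w=\delta(1-\delta)kL^\delta Q^{-1-\delta}|\nabla Q|^2.$$
On the same set,
$$Q^{p_i}|\nabla Q|^{q_i}\le Q^{-1-\frac{\theta_i}{N-1}}|\nabla Q|^2\le\ell^{\theta_i}L^\delta Q^{-1-\delta}|\nabla Q|^2.$$
Therefore
$$\frac{H[w]}{\Delta w}\le\frac1{\delta(1-\delta)}\sum_ic_i\,\ep^{p_i+q_i-1}\ell^{e_i}.$$
In each term at least one of the two exponents is positive. So the right side is less than $1$ for a fixed small $\ep$ and all small $\ell$.

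By \eqref{sphere}, $w\le u$ on $\{Q>L\}\cap\pa B_{r_j}$ for large $j$. Also $w=0$ where $Q=L$. Lemma \ref{mp}(ii) gives $u\ge w$ on $\{Q>L\}$. Where $Q=2L$, this says $u\ge ckL=c\ep\ell^{-\beta}$. Since $Q(te_N)\sim t^{1-N}$, the lemma follows.
\end{proof}

For $A>0$, let $\cF_A$ be the set of solutions $U\in C^2(\R^N_+)\cap C(\ol{\R^N_+}\sm\{0\})$ of $\Delta U=H_0[U]$ that vanish on $\pa\R^N_+\sm\{0\}$ and satisfy
$$0\le U\le A|x|^{-\beta},\qquad U(te_N)\ge A^{-1}t^{-\beta}\quad(t>0).$$

\begin{lemma}\label{liou}
The set $\bigcup_A\cF_A$ has at most one element.
\end{lemma}

\begin{proof}
The sets $\cF_A$ increase with $A$, so we fix $A$ with $\cF_A\ne\emptyset$. This set is invariant under every $T_\ell$. It is compact in $C^1_{loc}(\ol{\R^N_+}\sm\{0\})$ by Lemma \ref{loc}(ii). By Lemma \ref{mp}(i), the maximum
$$\tau=\max\big\{U(\sigma)/V(\sigma):\ U,V\in\cF_A,\ \sigma\in\ol{S^{N-1}_+}\big\}$$
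is finite and attained, say at $(U,V,\sigma)$. By scale invariance, every element of $\cF_A$ is at most $\tau$ times any other throughout $\R^N_+$. It suffices to exclude $\tau>1$.

The function $\tau V-U\ge0$ vanishes at $\sigma$ together with its gradient. We claim that $\nabla U(\sigma)\ne0$. If $\sigma_N=0$, this is Lemma \ref{mp}(i). If $\sigma_N>0$, then $T_\ell U(\sigma)\le\tau V(\sigma)=U(\sigma)$ for all $\ell>0$. Differentiation at $\ell=1$ gives $\sigma\cdot\nabla U(\sigma)=-\beta U(\sigma)\ne0$.

Consequently both $U/V$ and $|\nabla U|/|\nabla V|$ tend to $\tau$ as $x\to\sigma$. Every term of $H_0$ has degree greater than $1$. So if $\tau>1$, then $H_0[U]>\tau H_0[V]$ in $\R^N_+$ near $\sigma$. Thus $\tau V-U$ is strictly superharmonic there. This contradicts the strong maximum principle if $\sigma_N>0$, and Hopf's lemma if $\sigma_N=0$.
\end{proof}

\begin{proof}[Proof of Theorems C, D and E]
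Put $\cS_\infty=\{u\in\cS:\kappa_u=\infty\}$. By Lemmas \ref{KO} and \ref{loc}(ii), the $u_k$ increase to a function $u_\infty\in\cS_\infty$.

\emph{Step 1: asymptotics.} Let $u\in\cS_\infty$. The coefficients of the equation for $T_\ell u$ are $c_i\ell^{e_i}$. By Lemmas \ref{KO} and \ref{low}, every blow-up limit of $T_\ell u$ as $\ell\to0$ lies in some $\cF_A$. By Lemma \ref{liou} there is a single limit $U$, the same for all $u$, and $T_\ell U=U$. So $U=r^{-\beta}\omega(\sigma)$, where $\omega>0$ solves \eqref{sph}, and \eqref{asy} holds. Any positive solution of \eqref{sph} gives an element of some $\cF_A$, so $\omega$ is unique.

By \eqref{quot} and Lemma \ref{mp}(i), $u/P\to\infty$ and $u/u_\infty\to1$ as $x\to0$. Then \eqref{least} gives $u\ge u_\infty$. Under \eqref{U}, Lemma \ref{mp}(ii) gives $u\le\lambda u_\infty$ for all $\lambda>1$, so $u=u_\infty$.

\emph{Step 2: $\cS_\infty=\cU_0$.} A function $u\in\cS_\infty$ is $C^1$ up to $\pa\Om\sm\{0\}$. By Step 1,
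$$\int_{\Om\cap(B_{2\ell}\sm B_\ell)}\rho H[u]\,dx\ge c\,\ell^{N-1-\beta}\to\infty.$$
Hence $u\in\cU_0$.

Conversely, let $u\in\cU_0$, and let $B$ be a ball centred at $z\in\pa\Om$ with $0\notin\ol B$. Suppose that $\varphi\ge0$ is harmonic in $\Om\cap B$ and dominates $u$ on $\Om\cap\pa B$. Then $v=(u-\varphi)_+$, extended by zero, is subharmonic in $\Om$. The Poisson formula in $\{\rho>\delta\}$ gives $v(x)\le C(x)\int_{\{\rho=\delta\}}v\,dS\to0$. So $u\le\varphi$ in $\Om\cap B$.

The trace condition makes $u$ integrable near $z$, hence integrable on $\Om\cap\pa B$ for almost every small radius. Taking for $\varphi$ the Poisson integral in $B$ of $u1_\Om$, we see that $u$ is bounded near $z$. Taking next a smaller ball and an exterior ball barrier at $z$, we get $u(x)\to0$ as $x\to z$. Thus $u\in\cS$. Since $H[u]\notin L^1_\rho$, Proposition \ref{wk} gives $\kappa_u=\infty$.

This proves Theorems C and D. The alternatives of Theorem E are $\kappa_u=0$, $0<\kappa_u<\infty$ and $\kappa_u=\infty$.
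\end{proof}

\section{Removability}

\begin{proof}[Proof of Theorem F]
Let $q<2$ and $u\in\cS$. Since $\beta\le N-1$, Lemma \ref{KO} gives $\kappa_u<\infty$, and $\kappa_u=0$ if $\beta<N-1$. If $\beta=N-1$, then $\kappa_u=0$ by Proposition \ref{wk}. So $u\equiv0$. A solution with data $k\delta_0$ is at most $kP$, so it belongs to $\cS$ by Lemma \ref{loc}(iii). Hence $k=0$.

Let $q=2$, and let $u$ belong to $\cS$ or have data $k\delta_0$. Then $u\in W^{1,2}_{loc}\cap L^\infty_{loc}$ and $\Delta u\ge u^a|\nabla u|^2$, with $a=p$ or $a=0$. Therefore
$$v=\int_0^u\exp\Big(-\frac{s^{a+1}}{a+1}\Big)ds$$
is bounded and subharmonic, and tends to $0$ on $\pa\Om\sm\{0\}$. A point is polar, so $v\equiv0$.
\end{proof}

\section{Non-uniqueness when $0<q<1$}

We prove Theorem G. Constants solve \eqref{eq}, and for $q<1$ there are also supersolutions with a strict interior minimum. We make holes in a ball so that some solution is almost constant on an interior surface. Inside that surface it can then be either raised or lowered.

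Let $\Om_0$ be a ball with $0\in\pa\Om_0$. In this section $\rho$, $P$, $\GG$ and the Green function $G$ refer to $\Om_0$. We write $H[u]=u_+^p|\nabla u|^q$ and $g=|x|^{\theta-N-1}$, and note that $0<\theta<2$. We use the classical estimate
$$\rho(x)^{-1}G(x,y)+|\nabla_xG(x,y)|\le C|x-y|^{-N}\min\{|x-y|,\rho(y)\}.$$
Integrating separately over $|y|<|x|/2$, $|y|>2|x|$ and the remaining region, we obtain
\begin{equation}\label{green}
\GG[f]\le C|x|^\theta P,\qquad|\nabla\GG[f]|\le C|x|^{\theta-N}\qquad\text{if }0\le f\le g.
\end{equation}

\medskip\noindent\emph{Step 1: a strict subsolution with a well.}
Fix $\delta>0$ with $w_0=P-\delta\GG[g]\ge P/2$. Choose a ball $B\Subset\Om_0$ with centre $x_0$ such that $w_0>\frac34w_0(x_0)$ on $\ol B$. Let $\Phi$ be smooth and concave, with $\Phi(s)=s$ near $0$ and $\Phi(s)=w_0(x_0)/2$ for large $s$. For small $\delta'>0$, the function $w_1=w_0-\Phi(\delta'G(\cdot,x_0))$ satisfies
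$$0<w_1\le P,\qquad w_1(x_0)<\min_{\pa B}w_1,\qquad\Delta w_1\ge\delta g,\qquad H[w_1]\le Cg.$$
Since $p+q>1$, a small multiple $w\le P/2$ of $w_1$ satisfies
\begin{equation}\label{strict}
\Delta w\ge H[w]+2\eta\quad\text{in }\Om_0,\quad\text{for some }\eta>0.
\end{equation}

Fix $m$ with $w(x_0)<m<\min_{\pa B}w$, and a ball $B'=B_R(x_0)\Subset B$ with $w<m$ on $\ol{B'}$. Let $\gamma=\frac{2-q}{1-q}$, so that $(\gamma-1)q=\gamma-2$. Since $q<1$, we can fix $c>0$ so small that $cR^\gamma\le m/2$ and
$$\psi_b=b+c|x-x_0|^\gamma$$
is a supersolution for every $b\ge m/2$. Fix $0<\ep\le cR^\gamma/6$ with $w<m-2\ep$ on $\ol{B'}$, and put
$$T=\{x\in B:m-\ep\le w\le m\},\qquad T'=\{x\in B:w>m-2\ep\}.$$
The set $T$ is a compact subset of the open set $T'$.

\medskip\noindent\emph{Step 2: a solution with point sinks.}
Partition $T$, up to a null set, into finitely many sets $T_i$ of positive measure and diameter at most $1/n$. Pick $y_i\in T_i$. For $k\ge1$ and $M>0$ we find $f$ and $\nu=\sum a_i\delta_{y_i}$ such that $u=kP-\GG[f]-\GG[\nu]$ satisfies
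\begin{equation}\label{fix}
f=H[u],\qquad a_i=\int_{T_i}\big(\eta+M(u-m)_+\big)dx.
\end{equation}
To this end, regard the right sides of \eqref{fix} as a map on the convex set of pairs $(f,a)$ with
$$0\le f\le Lg,\qquad\eta|T_i|\le a_i\le\int_{T_i}(\eta+MkP)\,dx.$$
We always have $u\le kP$. The set $\{u>0\}$ stays at a fixed distance from the poles, because $a_i\ge\eta|T_i|$. So \eqref{green} gives $H[u]\le C(1+L)^qg$, with $C$ independent of $L$. As $q<1$, the set is invariant for large $L$. The map is continuous and compact for the $L^1_\rho$ norm on $f$, by interior estimates and dominated convergence. Schauder's theorem gives a fixed point.

The function $u$ is subharmonic and solves \eqref{eq} on $\{u>0\}$. It vanishes on $\pa\Om_0\sm\{0\}$, and $u/P\to k$ at $0$ by \eqref{green}. Moreover
\begin{equation}\label{two}
-\GG[\nu]\le u\le\Lambda|x|^{-\beta}.
\end{equation}
The first bound holds because $u+\GG[\nu]$ is harmonic where it is negative. The second follows from the proof of Lemma \ref{KO}, applied on $\{u>0\}$.

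Let $\GG_B$ be the Green operator of $B$. The maximum principle and \eqref{two} give
\begin{equation}\label{sink}
u\le C-\GG_B[\nu]\quad\text{in }B.
\end{equation}
On $T$ we have $\GG_B[\nu]\ge c'\nu(T)$. So if $\nu(T)>C/c'$, then $u<0$ on $T$, and $\nu(T)=\eta|T|$ by \eqref{fix}. Thus $\nu(T)$ is bounded independently of $n$, $k$ and $M$, and $\int_T(u-m)_+\le C/M$. The mean value inequality gives $u\le m+C/M$ on $B\cap\{w=m-\ep/2\}$, hence on $B\cap\{w<m-\ep/2\}$. We fix $M$ so large that, for all $n$ and $k$,
\begin{equation}\label{up}
u\le m+\ep\quad\text{on }\ol{B'}.
\end{equation}

\medskip\noindent\emph{Step 3: a lower bound.}
We show that, for large $n$ and all $k\ge1$,
\begin{equation}\label{lo}
u\ge w-\ep\quad\text{and}\quad u\ge w/2\quad\text{in }\Om_0\sm T'.
\end{equation}
Both $w$ and $w/2$ are strict subsolutions that lie below $u$ near $0$. As in Lemma \ref{mp}(ii), a positive maximum of $w-u$ or $w/2-u$ over $\Om_0\sm T'$ can therefore occur only on $\pa T'$. Since $w-\ep\ge w/2$ there, it suffices to prove $u\ge w-\ep$ on $\pa T'$.

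Suppose this fails along a sequence with $n\to\infty$. By \eqref{two}, these functions are subharmonic and bounded in $L^1_{loc}$. So a subsequence converges in $W^{1,1}_{loc}(\Om_0)$ to some $v$. By Lemma \ref{loc}(i), the convergence is locally uniform off $T$. Since $q<1$, we may pass to the limit in \eqref{fix}:
$$\Delta v=H[v]+\big(\eta+M(v-m)_+\big)1_T.$$
If $\nabla v\in L^s_{loc}$, this gives $v\in W^{2,s/q}_{loc}$; by iteration, $v\in C^1$.

The function $w-v$ is at least $\ep$ somewhere on $\pa T'$. Its supremum over $\Om_0\sm T'$ is attained on $\pa T'$, because this is so for the approximating functions. Hence $w-v$ has a positive maximum over $\Om_0$ at some $x_1\in\ol{T'}$. Near $x_1$ we have $v<w$, so $(v-m)_+1_T=0$. Also $H[v](x_1)\le H[w](x_1)$. By \eqref{strict}, $w-v$ is strictly subharmonic near $x_1$, a contradiction. We now fix $n$ such that \eqref{lo} holds.

\medskip\noindent\emph{Step 4: the domain.}
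Let $k\to\infty$. By \eqref{two} and Lemma \ref{loc}(i), a subsequence of the functions $u$ converges locally uniformly off the poles to some $u_*$. By \eqref{sink}, they tend to $-\infty$ at the poles, uniformly in $k$. By \eqref{lo}, $\{u_*\le0\}$ is a compact subset of $T'$. Choose a smooth compact neighbourhood $K$ of this set, contained in $T'\cap\{u_*<\ep\}$. For large $k$ in the subsequence,
$$u<\ep\ \text{ on }K,\qquad u>0\ \text{ in }\Om_0\sm K.$$

Let $\Om$ be the component of $\Om_0\sm K$ that contains $\Om_0\sm B$. Let $O\supset\ol{B'}$ be the component of $B\cap\{w<m-2\ep\}$ that contains $x_0$. By \eqref{lo}, $u\ge m-3\ep>\ep$ on $\pa O$. On the other components of $\Om_0\sm K$ the maximum principle gives $u<\ep$. Hence $\ol O\subset\Om$.

Let $P^\Om$ be the Poisson kernel of $\Om$ with pole at $0$. The difference $P-P^\Om$ is bounded, harmonic and zero on $\pa\Om_0$, so it is at most $C\rho$. Thus $u$ is a positive solution in $\Om$ with $u/P^\Om\to k$ at $0$.

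\medskip\noindent\emph{Step 5: two solutions in $\Om$.}
The strict subsolutions $z_\tau$ from the proof of Theorem B satisfy $z_\tau\le u$. By \eqref{up} and Lemma \ref{mp}(ii), $z_\tau\le\psi_b$ in $B'$, where $b=m+\ep-cR^\gamma$. So the least solution satisfies
$$u_k(x_0)\le m-5\ep.$$

Next repeat the existence proof of Theorem A in $\Om$, with $\mu=k\delta_0$ and with $H_j$ replaced by $\widetilde H_j=\min\{H_j,jt\}$. This function is at most $H$, and it is $j$-Lipschitz in $t$. The approximations $v_j\ge0$ again converge, along a subsequence, to a solution $\tilde u_k$ with data $k\delta_0$. Where $u>v_j$,
$$\Delta(u-v_j)\ge\widetilde H_j(x,v_j,|\nabla u|)-\widetilde H_j(x,v_j,|\nabla v_j|)\ge-j|\nabla(u-v_j)|.$$
Moreover $u-v_j<\ep$ on $\pa K$, and $u-v_j\le kP-v_j\le C_j\rho$ near $\pa\Om_0$. The maximum principle gives $v_j\ge u-\ep$ in $\Om$. In particular $v_j\ge m-4\ep$ on $\pa O$. Since $\Delta v_j\le j|\nabla v_j|$, the same bound holds in $O$. Therefore
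$$\tilde u_k(x_0)\ge m-4\ep>u_k(x_0).$$

Finally let $k\to\infty$. By Lemmas \ref{KO} and \ref{loc}(ii), a subsequence of $\tilde u_k$ converges to some $\tilde u\in\cS$ with $\tilde u\ge u_\infty$. Thus $\tilde u\in\cU_0$, and $\tilde u(x_0)\ge u_\infty(x_0)+\ep$. This proves Theorem G. \qed

\end{document}
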